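\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ve{\varepsilon}

\begin{document}

\title[Slater determinants with arbitrary degrees]
{Slater Determinants of Orthogonal Polynomials with Arbitrary Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The moment and Selberg type representations of Dimitrov and Xu for Slater determinants of
consecutive orthogonal polynomials are extended to arbitrary sets of degrees. They are used to
find all sets of degrees and multiplicities of nodes for which the determinant is nonzero for
every positive measure, with a sharp lower bound in each case. In particular, Dur\'an's
conjecture on Wronskians with admissible degrees is true. An application is an oscillation
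theorem for Wronskians with nonconsecutive degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\mu$ be a positive Borel measure on $\RR$ with finite moments. Its support is assumed to be
infinite unless the contrary is stated. Let $p_k$ be its monic orthogonal polynomials and
$h_k:=\int p_k^2\,d\mu$, so that
\begin{equation}\label{eq:rec}
  p_{k+1}(x)=(x-b_k)p_k(x)-a_kp_{k-1}(x),\qquad a_k=h_k/h_{k-1}.
\end{equation}
By Favard's theorem, all choices of $b_0,b_1,\ldots\in\RR$ and $a_1,a_2,\ldots>0$ occur. A set of
degrees $F=\{f_1<\cdots<f_m\}\subset\NN_0$ gives rise to the symmetrized Slater determinant
$$
  W_F(t):=\frac{\det\left[p_{f_j}(t_i)\right]_{i,j=1}^m}{V(t)},\qquad
  V(t):=\prod_{1\le i<j\le m}(t_j-t_i),
$$
a symmetric polynomial in $t=(t_1,\ldots,t_m)$, and to the Wronskian
$$
  \Omega_F(x):=\det\left[p_{f_j}^{(i-1)}(x)\right]_{i,j=1}^m=W_F(x,\ldots,x)\prod_{j=1}^{m-1}j!.
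$$
Throughout the paper, $\omega(s):=(s-t_1)\cdots(s-t_m)$.

For consecutive degrees, $F=\{n,\ldots,n+m-1\}$, the main theorem of Dimitrov and Xu \cite{DX}
reads, in the monic normalization,
\begin{equation}\label{eq:DX}
  W_F(t)=\frac{(-1)^{nm}}{h_0\cdots h_{n-1}}
  \det\left[\int_\RR s^{i+j}\omega(s)\,d\mu(s)\right]_{i,j=0}^{n-1}.
\end{equation}
It contains an identity of Leclerc \cite{Lec}. It also shows that $W_F(t)>0$ if the nodes are real
and each occurs an even number of times, which extends the theorem of Karlin and Szeg\H{o}
\cite{KS} that $\Omega_F>0$ for even $m$. In random matrix theory \eqref{eq:DX} is due to
Br\'ezin and Hikami \cite{BH}; its history is told in \cite{Kr1}. It has been extended to rational
$\omega$ in \cite{BDS,Kr2}, and the theorem of Karlin and Szeg\H{o} has been extended to multiple
orthogonal polynomials in \cite{ZF}. The degrees are consecutive in all these results.

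Here we allow $F$ to be arbitrary. Call $F$ \emph{admissible} if every maximal block of
consecutive integers in $F$, except possibly one that contains $0$, has even length. Krein
\cite{Krein} and Adler \cite{Adler} showed that these are the index sets for which the Wronskian
of eigenfunctions of a Schr\"odinger operator has no zeros. Their argument depends on the
differential equation, which general orthogonal polynomials do not have. Nevertheless, Dur\'an
\cite[Section 1]{Duran} conjectured that a finite set $F$ of positive integers is admissible if
and only if, for every $d\mu$, the Wronskian $\Omega_F$ has no real zeros. Related conjectures
are in \cite{DPV,GG}. We know of no earlier proof.

The main results of this paper extend \eqref{eq:DX} to every $F$ and, although the resulting
matrix is no longer a Gram matrix, determine exactly when its determinant has a fixed sign.
They include Dur\'an's conjecture, in a quantitative form. For example, for every measure,
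\begin{equation}\label{eq:1245}
  \det\left[\begin{matrix}
   p_1(x)&p_2(x)&p_4(x)&p_5(x)\\
   p_1'(x)&p_2'(x)&p_4'(x)&p_5'(x)\\
   p_1''(x)&p_2''(x)&p_4''(x)&p_5''(x)\\
   p_1'''(x)&p_2'''(x)&p_4'''(x)&p_5'''(x)
  \end{matrix}\right]\ge 12\,a_1a_2a_4,\qquad x\in\RR,
\end{equation}
and $12$ is the best constant. As an application, we count the real zeros of $\Omega_F$ when one
block of odd length is allowed.

Section 2 contains the statements and Section 3 the proofs. Real zeros of Wronskians are the
subject of Section 4, and Section 5 is devoted to examples.

\section{Main results on Slater determinants with arbitrary degrees}

We write $p_k(d\mu;x)$, $W_F(d\mu;t)$ and so on when more than one measure is involved. The
\emph{gaps} of $F$ are the elements of
$$
  G=\{g_0<\cdots<g_{n-1}\}:=\{0,1,\ldots,f_m\}\setminus F,\qquad n=f_m+1-m.
$$
Exactly $g_i-i$ elements of $F$ are smaller than $g_i$, so that
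\begin{equation}\label{eq:ci}
  c_i:=\#\{f\in F: f>g_i\}=m+i-g_i.
\end{equation}
The set $F$ is admissible if and only if all $c_i$ are even. Empty products and determinants are
equal to $1$.

\begin{thm}\label{thm:identity}
For every $F$, with $B_F:=\prod_{i=0}^{n-1}(-1)^{c_i}h_{g_i}^{-1}$,
\begin{align}
  W_F(t)&=B_F\det\left[\int_\RR p_{g_i}(s)\,s^j\omega(s)\,d\mu(s)\right]_{i,j=0}^{n-1}
     \label{eq:moment}\\
  &=\frac{B_F}{n!}\int_{\RR^n}W_G(s_1,\ldots,s_n)\prod_{i=1}^m\prod_{j=1}^n(s_j-t_i)
     \prod_{1\le i<j\le n}(s_j-s_i)^2\prod_{j=1}^n d\mu(s_j). \label{eq:selberg}
\end{align}
\end{thm}

If $F=\{n,\ldots,n+m-1\}$, then $g_i=i$, $c_i=m$ and $W_G=1$. Row operations turn
\eqref{eq:moment} into \eqref{eq:DX}, and \eqref{eq:selberg} is the Selberg type integral of
\cite{DX}. Theorem \ref{thm:identity} is the elementary part of the paper. It is a form of the
duality between complementary minors, which also underlies the dual Jacobi--Trudi and dual Cauchy
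identities for generalized Schur polynomials \cite{HL,JKM}. The difficulty is that the factor
$W_G$ in \eqref{eq:selberg} changes sign in general.

For admissible $F$ we define
$$
  \tau_i:=g_i+\frac{c_i}{2}=\frac{m+i+g_i}{2},\qquad
  \kappa_F:=\prod_{i=0}^{n-1}\frac{h_{\tau_i}}{h_{g_i}}
   =\prod_{i=0}^{n-1}a_{g_i+1}\cdots a_{\tau_i}>0.
$$

\begin{thm}\label{thm:positive}
Let $F$ be admissible and let $t_1\le\cdots\le t_m$. If $p_{\tau_0}\cdots p_{\tau_{n-1}}$ has no
zero in the open interval $(t_1,t_m)$, then
$$
  W_F(t_1,\ldots,t_m)\ge\kappa_F.
$$
\end{thm}

The condition on the zeros is empty when the nodes coincide. This gives the inequality in the
next statement.

\begin{cor}\label{cor:wronskian}
If $F$ is admissible, then for every measure $d\mu$
$$
  \Omega_F(x)\ge\kappa_F\prod_{j=1}^{m-1}j!,\qquad x\in\RR.
$$
For no admissible $F$ can $\prod_{j=1}^{m-1}j!$ be replaced by a larger constant independent of
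$d\mu$.
\end{cor}

We now allow several multiple nodes. Let $m_1,\ldots,m_r\in\NN$ have sum $m$. As in \cite{DX},
let $S_F^{m_1,\ldots,m_r}(x_1,\ldots,x_r)$ be the determinant with the rows
$$
  \big(p_{f_1}^{(k)}(x_i),\ldots,p_{f_m}^{(k)}(x_i)\big),\qquad 1\le i\le r,\quad 0\le k<m_i,
$$
ordered lexicographically in $(i,k)$. If $t$ lists each $x_i$ exactly $m_i$ times, the usual
passage from divided differences to derivatives gives
\begin{equation}\label{eq:confluent}
  S_F^{m_1,\ldots,m_r}(x_1,\ldots,x_r)=W_F(t)\prod_{i=1}^r\prod_{k=1}^{m_i-1}k!
    \prod_{1\le i<j\le r}(x_j-x_i)^{m_im_j}.
\end{equation}
We exclude the trivial set $F=\{0,\ldots,m-1\}$, for which $W_F=1$.

\begin{thm}\label{thm:classify}
Let $F\ne\{0,\ldots,m-1\}$ and $m_1+\cdots+m_r=m$. The following are equivalent.
\begin{enumerate}[\rm (1)]
\item $S_F^{m_1,\ldots,m_r}(x_1,\ldots,x_r)\ne0$ for every $d\mu$ and all distinct real
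$x_1,\ldots,x_r$.
\item Either $r=1$ and $F$ is admissible, or $F$ consists of consecutive integers and
$m_1,\ldots,m_r$ are all even.
\item $F$ is admissible and the factor $W_F(t)$ in \eqref{eq:confluent} is at least $\kappa_F$
for every $d\mu$ and all real $x_1,\ldots,x_r$.
\end{enumerate}
\end{thm}

For $r=1$, the equivalence of (1) and (2) is Dur\'an's conjecture. For $r\ge2$, the theorem adds
a lower bound to \cite[Corollary 2.5]{DX} and shows that this corollary lists all the cases in
which positivity holds.

\section{Proofs of the main results and further results}

We first prove the algebraic identity and apply it to measures with finite support. The second
subsection passes to general measures by Gaussian quadrature. The third treats rational
modifications of the measure.

\subsection{Lemmas}

If the support of a measure has at least $N$ points, then $p_0,\ldots,p_{N-1}$ are defined and
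$h_0,\ldots,h_{N-1}$ are positive. We need \eqref{eq:moment} in this setting, with gaps allowed
above $f_m$.

\begin{lem}\label{lem:identity}
Let $N>f_m$ and let the support of $d\mu$, finite or not, have at least $N$ points. Let
$g_0<\cdots<g_{n-1}$ be the elements of $\{0,\ldots,N-1\}\setminus F$, where $n=N-m$, and define
$c_i$ by \eqref{eq:ci}. Then \eqref{eq:moment} holds.
\end{lem}

\begin{proof}
Put $L_g(u):=h_g^{-1}\int up_g\,d\mu$. Let $\Lambda_0,\ldots,\Lambda_{N-1}$ be the evaluations at
$t_1,\ldots,t_m$ followed by $L_{g_0},\ldots,L_{g_{n-1}}$. If $u_k$ is a monic polynomial of degree
$k$, then $\Delta:=\det[\Lambda_i(u_k)]_{i,k=0}^{N-1}$ does not depend on the choice of the $u_k$,
since two choices differ by a unitriangular matrix.

Take first $u_k=p_k$, and move the columns indexed by $F$ to the front. This permutation has
$\sum c_i$ inversions. Since $L_g(p_k)=\delta_{g,k}$, we get
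$$
  \Delta=(-1)^{\sum c_i}\det\left[p_{f_j}(t_i)\right]_{i,j=1}^m.
$$
Take next the basis $1,s,\ldots,s^{m-1},\omega,s\omega,\ldots,s^{n-1}\omega$. As $\omega(t_i)=0$,
the matrix is block triangular, and
$$
  \Delta=V(t)\det\left[L_{g_i}(s^j\omega)\right]_{i,j=0}^{n-1}.
$$
Comparing the two expressions proves the lemma.
\end{proof}

The next lemma belongs to the theory of oscillation matrices of Gantmacher and Krein \cite{GK}.
The form that we need has a short proof.

\begin{lem}\label{lem:GK}
Let $d\nu$ be supported on $M$ points $y_1<\cdots<y_M$, and let
$A=\{\alpha_1<\cdots<\alpha_k\}\subset\{0,\ldots,M-1\}$. Then
$$
  W_A(d\nu;y_{M-k+1},\ldots,y_M)\ge0,\qquad
  (-1)^{\sum\alpha_i-\binom k2}\,W_A(d\nu;y_1,\ldots,y_k)\ge0.
$$
\end{lem}

\begin{proof}
Let $J$ be the symmetric tridiagonal $M\times M$ matrix with diagonal entries $b_j$ and
off-diagonal entries $\sqrt{a_j}$. The vector $v_l:=(p_j(y_l)/\sqrt{h_j})_{j=0}^{M-1}$ satisfies
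$Jv_l=y_lv_l$. Let $J$ act on $\bigwedge^k\RR^M$ by
$$
  \widehat J(w_1\wedge\cdots\wedge w_k):=\sum_{i=1}^k
   w_1\wedge\cdots\wedge Jw_i\wedge\cdots\wedge w_k.
$$
In the basis $e_{\alpha_1}\wedge\cdots\wedge e_{\alpha_k}$ the matrix of $\widehat J$ is symmetric.
Its off-diagonal entries are nonnegative, because changing one index by $\pm1$ either creates a
repeated index or keeps the indices in order. Its eigenvalues are the sums of $k$ distinct $y_l$.
The largest one is simple and has the eigenvector $\xi=v_{M-k+1}\wedge\cdots\wedge v_M$.

Replacing the coordinates of $\xi$ by their absolute values does not decrease the Rayleigh
quotient. The new vector is therefore $\pm\xi$, that is, the nonzero coordinates of $\xi$ have a
common sign. The coordinate indexed by $A$ is a positive multiple of
$W_A(y_{M-k+1},\ldots,y_M)$, and $W_{\{0,\ldots,k-1\}}=1$. This proves the first inequality. The
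second is the first one for the reflected measure, whose monic orthogonal polynomials are
$(-1)^jp_j(-x)$.
\end{proof}

Admissibility enters in the following lemma. Sign results of this type, for discrete measures and
degrees that come in pairs, go back to Karlin and Szeg\H{o} \cite{KS}; see also \cite{KM} and the
discussion in \cite[Section 1]{Duran}.

\begin{lem}\label{lem:discrete}
Let $F$ be admissible and let $d\nu$ be supported on $M>f_m$ points. If $t_1<\cdots<t_m$ are
consecutive points of the support, then $W_F(d\nu;t)\ge0$.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:identity} and its notation, with $N=M$. The gaps above $f_m$ have $c_i=0$,
so that all $c_i$ are even and $B_F>0$. Let $s_0<\cdots<s_{n-1}$ be the other points of the
support and let $w_0,\ldots,w_{n-1}$ be their masses. Since $\omega(t_i)=0$, the matrix in
\eqref{eq:moment} is a product of square matrices, and
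\begin{equation}\label{eq:factor}
  W_F(d\nu;t)=B_F\,V(s_0,\ldots,s_{n-1})\det\left[p_{g_i}(s_l)\right]_{i,l=0}^{n-1}
     \prod_{l=0}^{n-1}w_l\,\omega(s_l).
\end{equation}
Suppose that $k$ of the $s_l$ lie to the left of $t_1$. Then the last product has the sign
$(-1)^{mk}$. Moreover, $s_0,\ldots,s_{k-1}$ are the $k$ smallest points of the support and
$s_k,\ldots,s_{n-1}$ are the $n-k$ largest. The Laplace expansion along the first $k$ columns is
$$
  \det\left[p_{g_i}(s_l)\right]=\sum_{|I|=k}(-1)^{\sum_{i\in I}i+\binom k2}
   \det\left[p_{g_i}(s_l)\right]_{i\in I,\,l<k}\,
   \det\left[p_{g_i}(s_l)\right]_{i\notin I,\,l\ge k}.
$$
By Lemma \ref{lem:GK}, the second minor is nonnegative, and the first is zero or has the sign
$(-1)^{\sum_{i\in I}g_i-\binom k2}$. The contribution of $I$ to \eqref{eq:factor} is thus zero or
has the sign
$$
  (-1)^{\sum_{i\in I}(m+i+g_i)}=(-1)^{\sum_{i\in I}c_i}=1,
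$$
by \eqref{eq:ci}. Hence the sum is nonnegative.
\end{proof}

\subsection{Slater determinants}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Formula \eqref{eq:moment} is Lemma \ref{lem:identity} with $N=f_m+1$. Formula \eqref{eq:selberg}
follows from Andr\'eief's identity
$$
  \det\left[\int_\RR\phi_i\psi_j\,d\mu\right]_{i,j=1}^n=\frac1{n!}\int_{\RR^n}
   \det\left[\phi_i(s_j)\right]\det\left[\psi_i(s_j)\right]\prod_{j=1}^nd\mu(s_j),
$$
with $\phi_i=p_{g_{i-1}}$ and $\psi_j(s)=s^{j-1}\omega(s)$.
\end{proof}

The inequalities are proved by removing one gap at a time. Let $F$ be admissible with $n\ge1$,
and put
$$
  g:=g_{n-1},\qquad \tau:=\tau_{n-1}=\frac{g+f_m}{2},\qquad
  F^-:=(F\setminus\{f_m\})\cup\{g\}.
$$
Thus $F^-$ is obtained by lowering the last block of $F$ by one. Its gaps are
$g_0,\ldots,g_{n-2}$, and by \eqref{eq:ci} they have the same $c_i$ and $\tau_i$ as before. Hence
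$F^-$ is admissible and
\begin{equation}\label{eq:kappa}
  \kappa_F=\frac{h_\tau}{h_g}\,\kappa_{F^-}.
\end{equation}
Let $d\nu$ be the measure of the Gaussian quadrature of $d\mu$ with $\tau$ nodes. It has positive
masses at the zeros of $p_\tau$ and the same moments as $d\mu$ up to order $2\tau-1$
\cite[Section 3.4]{Szego}. Since $g<\tau$, the two measures have the same $p_{g_i}$ and $h_{g_i}$.
We define
$$
  D_F(t):=B_F\det\left[\int_\RR p_{g_i}(s)\,s^j\omega(s)\,d\nu(s)\right]_{i,j=0}^{n-1}.
$$

\begin{thm}\label{thm:step}
With this notation,
\begin{equation}\label{eq:step}
  W_F(t)=\frac{h_\tau}{h_g}\,W_{F^-}(t)+D_F(t).
\end{equation}
Furthermore, $D_F(t)\ge0$ in each of the following cases:
\begin{enumerate}[\rm (a)]
\item $t_1\le\cdots\le t_m$ and $p_\tau$ has no zero in $(t_1,t_m)$;
\item $F$ consists of consecutive integers and $\omega\ge0$ on $\RR$.
\end{enumerate}
\end{thm}

\begin{proof}
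The integrand $p_{g_i}(s)s^j\omega(s)$ is monic of degree $g_i+j+m\le g+f_m=2\tau$, with equality
only for $i=j=n-1$. If $P$ is monic of degree $2\tau$, the quadrature is exact for $P-p_\tau^2$,
so that $\int P\,d\mu=\int P\,d\nu+h_\tau$. The matrix in \eqref{eq:moment} therefore differs from
the one that defines $D_F$ only in its last diagonal entry, which is larger by $h_\tau$. The
cofactor of this entry is $W_{F^-}(t)/B_{F^-}$, by \eqref{eq:moment} for $F^-$, and
$B_F=B_{F^-}/h_g$. This proves \eqref{eq:step}.

In case (a), all nodes lie in the closure of one component of $\{x\in\RR:p_\tau(x)\ne0\}$. By
continuity we may assume that they are distinct and lie in the component itself. For $\ve>0$ let
$$
  d\nu_\ve:=d\nu+\ve(\delta_{t_1}+\cdots+\delta_{t_m}).
$$
The support of $d\nu_\ve$ has $\tau+m>g+c_{n-1}=f_m$ points, among which $t_1,\ldots,t_m$ are
consecutive. By Lemma \ref{lem:discrete}, and by Lemma \ref{lem:identity} with $N=f_m+1$,
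$$
  \det\left[\int_\RR p_{g_i}(d\nu_\ve;s)\,s^j\omega(s)\,d\nu_\ve(s)\right]_{i,j=0}^{n-1}\ge0.
$$
The coefficients of $p_{g_i}(d\nu_\ve)$ are rational functions of the moments. Their denominator
is the Hankel determinant of order $g_i<\tau$, which is positive for $d\nu$. Hence
$p_{g_i}(d\nu_\ve)\to p_{g_i}$ as $\ve\to0$, and $D_F(t)\ge0$ in the limit.

In case (b) we have $g_i=i$, and row operations replace $p_i(s)$ by $s^i$. Then $D_F(t)/B_F$ is
the Gram determinant of $1,s,\ldots,s^{n-1}$ for the nonnegative measure $\omega\,d\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We use induction on $n$. For $n=0$ we have $W_F=\kappa_F=1$. For $n\ge1$, the pair $F^-$, $t$ also
satisfies the hypothesis. By case (a) of Theorem \ref{thm:step} and by \eqref{eq:kappa},
\[
  W_F(t)\ge\frac{h_\tau}{h_g}\,W_{F^-}(t)\ge\frac{h_\tau}{h_g}\,\kappa_{F^-}=\kappa_F.\qedhere
\]
\end{proof}

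\begin{proof}[Proof of Corollary \ref{cor:wronskian}]
It remains to prove that the constant is sharp. Fix $t=(x,\ldots,x)$. By \eqref{eq:kappa} and
\eqref{eq:step},
$$
  \frac{W_F(t)}{\kappa_F}=\frac{W_{F^-}(t)}{\kappa_{F^-}}+\frac{D_F(t)}{\kappa_F}.
$$
Let $a_\tau\to\infty$, keeping $h_0$ and all other coefficients in \eqref{eq:rec} fixed. The
moments of order less than $2\tau$ do not change. Neither do $D_F$, $W_{F^-}$ and $\kappa_{F^-}$,
which are determined by these moments, whereas $\kappa_F\to\infty$. Hence the infimum of
$W_F(t)/\kappa_F$ over all measures is at most that of $W_{F^-}(t)/\kappa_{F^-}$. By induction on
$n$, it is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classify}]
Assume (2). If $r=1$ and $F$ is admissible, then (3) is Corollary \ref{cor:wronskian}. In the
other case all $c_i$ equal the even number $m$, we have $\omega\ge0$, and $F^-$ again consists of
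consecutive integers. The induction in the proof of Theorem \ref{thm:positive} then gives (3), with
case (b) of Theorem \ref{thm:step} in place of case (a). By \eqref{eq:confluent}, (3) implies (1).

Assume (1). Fix distinct $x_1,\ldots,x_r$ and let $t$ be as in \eqref{eq:confluent}. The quantity
$$
  W_F(t_1-y,\ldots,t_m-y)
$$
is a polynomial in $y$ and in finitely many $a_k$ and $b_k$. By (1) and Favard's theorem, it has
no zero on the connected set where $y$ and the $b_k$ are real and the $a_k$ are positive. By
continuity, it does not change sign on the set where all $a_k=0$. On that set
$p_f(x)=\prod_{k<f}(x-b_k)$.

Fix $i$ with $0\le i<n$. Let $b_k=-\beta$ if $k$ is a gap other than $g_i$, and let $b_k=0$
otherwise. If $d_j$ is the number of gaps other than $g_i$ that are smaller than $f_j$, then
$$
  \lim_{\beta\to+\infty}\beta^{-d_j}p_{f_j}(x)=x^{f_j-d_j}=
  \begin{cases}x^{j-1},&f_j<g_i,\\ x^j,&f_j>g_i.\end{cases}
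$$
These exponents are $0,1,\ldots,m$ with $m-c_i$ omitted. The symmetrized Slater determinant of the
corresponding monomials is the elementary symmetric function $\sigma_{c_i}$. Consequently
$$
  \sigma_{c_i}(t_1-y,\ldots,t_m-y)=\frac{(-1)^{c_i}}{(m-c_i)!}\,\omega^{(m-c_i)}(y)
$$
does not change sign for $y\in\RR$. Its degree $c_i$ is therefore even. Since $i$ is arbitrary,
$F$ is admissible, and (2) holds if $r=1$.

Let $r\ge2$. Suppose that a polynomial $P$ has only real zeros, not all equal. Between two adjacent
zeros, $P'/P$ decreases from $+\infty$ to $-\infty$ with negative derivative, so that $P'$ has a
simple zero. Thus $P'$ is either linear or again has only real zeros, not all equal. It follows
that each of $\omega',\ldots,\omega^{(m-1)}$ changes sign. As $c_i\ge1$, this forces $c_i=m$ for
all $i$, which means that $F$ consists of consecutive integers. Since there is at least one gap,
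$\omega$ itself does not change sign, and all $m_j$ are even.
\end{proof}

\subsection{Further results on determinants}

Some of the evaluations in Theorem \ref{thm:identity} may be replaced by integrals. Let
$0\le k\le m$, and let $\phi_1,\ldots,\phi_k$ be functions whose products with polynomials are
integrable with respect to $d\mu$.

\begin{prop}
Let $S$ be the determinant with the rows $(p_f(t_i))_{f\in F}$, $1\le i\le m-k$, followed by the
rows $(\int p_f\phi_l\,d\mu)_{f\in F}$, $1\le l\le k$. Let
$(\psi_0,\ldots,\psi_{n+k-1}):=(\phi_1,\ldots,\phi_k,p_{g_0},\ldots,p_{g_{n-1}})$. Then
$$
  S=B_F\,V(t_1,\ldots,t_{m-k})
   \det\left[\int_\RR\psi_i(s)\,s^j\prod_{l=1}^{m-k}(s-t_l)\,d\mu(s)\right]_{i,j=0}^{n+k-1}.
$$
\end{prop}

\begin{proof}
In the proof of Lemma \ref{lem:identity}, replace the last $k$ evaluations by the functionals
$u\mapsto\int u\phi_l\,d\mu$. As the second basis take $1,\ldots,s^{m-k-1}$, followed by
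$s^j\prod_{l\le m-k}(s-t_l)$ for $0\le j<n+k$.
\end{proof}

Let $F$ consist of consecutive integers and let $\phi_l(s)=1/(y_l-s)$, with distinct $y_l$ outside
the support. The functions $\psi_i(s)\prod_l(s-y_l)$ then form a basis of the polynomials of degree
less than $n+k$. Up to a factor that depends only on the $y_l$, the last determinant is thus the
Hankel determinant of $\prod_l(s-t_l)\prod_l(s-y_l)^{-1}d\mu(s)$. This is the identity of
\cite{BDS,Kr2} for Hankel determinants of order at least $k$.

\section{Real zeros of Wronskians}

Let $z(F)$ be the number of odd $c_i$. Since $f_j-j+1$ is the number of gaps below $f_j$,
$$
  z(F)=\sum_{j=1}^m(-1)^{m-j}(f_j-j+1).
$$
For eigenfunctions of a Schr\"odinger operator that satisfy a nondegeneracy condition,
Garc\'ia-Ferrero and G\'omez-Ullate \cite{GG} proved that the Wronskian has $z(F)$ zeros. They
conjectured the same for nondegenerate systems of orthogonal polynomials. For consecutive degrees
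the count is due to Karlin and Szeg\H{o} \cite{KS}. By an \emph{odd block} of $F$ we mean a maximal
block of consecutive integers that has odd length and does not contain $0$.

\begin{thm}\label{thm:zeros}
The following statements hold for every measure $d\mu$.
\begin{enumerate}[\rm (1)]
\item Let $E$ be admissible or empty, and let $\gamma_0<\gamma_1<\cdots$ be the elements of
$\NN_0\setminus E$. Then $u_k:=\Omega_{E\cup\{\gamma_k\}}$ has exactly $k$ real zeros. They are
simple, lie in the interior of the convex hull of the support, and strictly interlace with those
of $u_{k+1}$.
\item If $F$ has at most one odd block, then $\Omega_F$ has exactly $z(F)$ real zeros, all simple.
\item If $F$ has two odd blocks, then $\Omega_F$ has at least $z(F)$ distinct real zeros.
\end{enumerate}
\end{thm}

\begin{proof}
Each $\gamma_j$ is exceeded by an even number of elements of $E$. Hence
\begin{equation}\label{eq:z}
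  z(E\cup\{\gamma_k\})=k,\qquad z(E\cup\{\gamma_k,\gamma_l\})=l-k-1\quad(k<l).
\end{equation}
In particular, $E\cup\{\gamma_0\}$ and $E\cup\{\gamma_k,\gamma_{k+1}\}$ are admissible. For the same
reason, no sign arises when the columns of $p_{\gamma_k}$ and $p_{\gamma_l}$ are moved behind those
indexed by $E$. Jacobi's identity for Wronskians, which is also used in \cite{GG}, therefore takes
the form
\begin{equation}\label{eq:jacobi}
  u_ku_l'-u_k'u_l=\Omega_E\,\Omega_{E\cup\{\gamma_k,\gamma_l\}},\qquad k<l.
\end{equation}

By Corollary \ref{cor:wronskian}, $u_0>0$, and \eqref{eq:jacobi} is positive on $\RR$ for $l=k+1$.
So the real zeros of $u_k$ and $u_{k+1}$ are simple, and none is common to both. Suppose that $u_k$
has $k$ real zeros. On each of the $k+1$ intervals into which they divide $\RR$, the function
$u_{k+1}/u_k$ is strictly increasing. It has infinite limits at both ends of the interval, because
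the finite ends are poles and $\deg u_{k+1}-\deg u_k=\gamma_{k+1}-\gamma_k>0$. Hence $u_{k+1}$ has
exactly one zero in each interval. The count and the interlacing follow by induction.

To locate the zeros, let $A=E\cup\{\gamma_k\}$ and $N>\max A$. Take the Gaussian quadrature measure
with $N$ nodes and add masses $\ve$ at $|A|$ points to the right of these nodes. Apply Lemma
\ref{lem:GK}, let $\ve\to0$, and then let the added points coalesce. This shows that $u_k\ge0$ to
the right of the largest zero of $p_N$. As the zeros of $u_k$ are simple, it has none there. The
same argument applies on the left, and the zeros of $p_N$ are interior to the convex hull of the
support. This proves (1).

Deleting the largest element of each odd block of $F$ leaves a set $E$ that is admissible or
empty. Thus (2) follows from Corollary \ref{cor:wronskian}, part (1) and \eqref{eq:z}.

In (3) we have $F=E\cup\{\gamma_k,\gamma_l\}$ with $k<l$. If $u_k$ and $u_l$ have $q$ common real
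zeros, the rational function $R=u_l/u_k$ has $l-q$ real zeros and $k-q$ real poles. At least
$l-k-1=z(F)$ of the intervals between adjacent zeros of $R$ are free of poles, and each of these
contains a zero of $R'$. By \eqref{eq:jacobi}, $u_k^2R'=\Omega_E\Omega_F$ with $\Omega_E>0$, so that
these points are zeros of $\Omega_F$.
\end{proof}

\section{Examples}

\subsection{Classical polynomials}

For the Hermite weight $e^{-x^2}$, the Laguerre weight $x^\alpha e^{-x}$ with $\alpha>-1$, and the
Gegenbauer weight $(1-x^2)^{\lambda-1/2}$ with $\lambda>0$, the coefficient $a_k$ equals
$$
  \frac k2,\qquad k(k+\alpha),\qquad \frac{k(k+2\lambda-1)}{4(k+\lambda)(k+\lambda-1)},
$$
respectively. Let $F$ be admissible, put $\ell_i=c_i/2$, and let $(a)_\ell$ be the Pochhammer
symbol. The corresponding values of $\kappa_F$ are
$$
  \prod_{i=0}^{n-1}\frac{(g_i+1)_{\ell_i}}{2^{\ell_i}},\qquad
  \prod_{i=0}^{n-1}(g_i+1)_{\ell_i}(g_i+\alpha+1)_{\ell_i},\qquad
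  \prod_{i=0}^{n-1}\frac{(g_i+1)_{\ell_i}(g_i+2\lambda)_{\ell_i}}
     {4^{\ell_i}(g_i+\lambda)_{\ell_i}(g_i+\lambda+1)_{\ell_i}}.
$$
In these cases the theorem of Krein and Adler shows that $\Omega_F$ has no zeros in the interval of
orthogonality. Corollary \ref{cor:wronskian} supplies an explicit lower bound on the whole line.

\subsection{Two blocks of even length}

The set $F=\{1,2,4,5\}$ has $(g_0,g_1)=(0,3)$, $(c_0,c_1)=(4,2)$ and $(\tau_0,\tau_1)=(2,4)$. Hence
$\kappa_F=a_1a_2a_4$, which gives \eqref{eq:1245}. If $d\mu$ is even, the matrix in
\eqref{eq:moment} is diagonal at $t=0$, and
$$
  \Omega_F(0)=12\,a_1(a_1+a_2)(a_1+a_2+a_3+a_4).
$$
Letting $a_4\to\infty$ and then $a_2\to\infty$ shows directly that the constant $12$ is sharp.

\subsection{Several odd blocks}

The restrictions on the number of odd blocks in Theorem \ref{thm:zeros} cannot be dropped. The set
$F=\{1,3\}$ has two odd blocks and $z(F)=1$. For $(b_0,b_1,b_2)=(0,-5,1)$ and $a_1=a_2=1$,
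$$
  \Omega_F(x)=2x^3+4x^2-1.
$$
Its values at $-2,-1,0,1$ alternate in sign, so that it has three real zeros. The inequality in
part (3) can thus be strict.

The set $F=\{1,3,5\}$ has three odd blocks and $z(F)=2$. For
$(b_0,\ldots,b_4)=(0,-3,0,3,-3)$ and $(a_1,\ldots,a_4)=(1,1,2,1)$, the recurrence \eqref{eq:rec}
gives
$$
  p_1=x,\qquad p_3=x^3+3x^2-2x,\qquad p_5=x^5+3x^4-14x^3-42x^2+4x+6.
$$
Since $16x^2+54x+54\ge8$ and $x^4\ge2x^2-1$,
$$
  \Omega_F(x)=x^4(16x^2+54x+54)+36x+36\ge16x^2+36x+28>0.
$$
Hence $z(F)$ is not a lower bound when there are three odd blocks. The example also shows that the
words ``for every $d\mu$'' in Theorem \ref{thm:classify}(1) cannot be replaced by ``for some
$d\mu$''. In both examples the number of real zeros is unchanged by small perturbations of the
recurrence coefficients.

\end{document}
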